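# Crystalline Order of Dipolar Quantum Gases in Arrays of Tubes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

External fields now control the sign of the dipole-dipole interaction as well as its strength. For magnetic atoms, a rapidly rotating field reverses the sign [2,3]. For polar molecules, a circularly polarized microwave does the same at large distances, and microwave dressing has led to condensates and self-bound droplets [4]. This progress gives new weight to a central prediction in the review of Baranov, Dalmonte, Pupillo and Zoller [1]: dipolar forces alone can break the translational symmetry of a quantum gas.

So far the evidence is numerical or approximate. The monolayer crystal was found by quantum Monte-Carlo methods [5]. Density waves in coupled tubes were obtained from bosonization and simulations [6,7]. For the reversed interaction, recent work has found stacks of layers within Gross-Pitaevskii-type theory [8] and self-bound crystals in simulations [9]. Proofs exist in other settings, such as classical energy minimization [10], one-dimensional jellium [11], and lattice fermions with a broken discrete symmetry [12]. We are not aware of a proof for a dipolar quantum gas that orders along a continuous direction.

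The purpose of this paper is to give such a proof for rotating dipoles in a square array of tubes. We treat the exact many-body ground state in the thermodynamic limit, for bosons and fermions, with no cutoff on the $1/r^3$ interaction. We show that a density wave with long-range order across the array forms for *arbitrarily weak* dipoles in a window of densities, and we determine the exact exponent of its amplitude. For strong dipoles the order parameter reaches the value of a perfect crystal. The planar array and the monolayer of Ref. [1] are not covered.

We build on reflection positivity [13,14] and on the kinetic-energy estimates of Refs. [15,16]. The rotating-dipole interaction is reflection positive in both transverse directions, separately for every wave number along the tubes. The resulting bound on fluctuations is accurate enough to resolve an exponentially small condensation energy.

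## 2. The dipole-dipole interaction in an array of tubes

### 2.1 Hamiltonian

Consider one-dimensional tubes parallel to the $x$-axis, at the sites $\mathbf R$ of a square lattice with spacing $b$, with no tunneling between them. Dipoles $d$ rotating rapidly in the transverse plane have the time-averaged interaction [2]

$$V(x,\mathbf R)=\frac{d^2}{2}\,\frac{3\cos^2\theta-1}{r^3}=\frac{d^2}{2}\,\partial_x^2\frac1r ,\tag{1}$$

where $\theta$ is measured from the $x$-axis. We set $\hbar=m=b=1$. Two parameters remain: the linear density $n$ and the coupling $D=a_d/b$, with $a_d=md^2/\hbar^2$ the dipolar length.

Within a tube, Eq. (1) is the repulsion $D/|x|^3$. Between tubes, its Fourier transform in $x$ is $-J_q(\mathbf R)$, where

$$J_q(\mathbf R)=Dq^2K_0(|q|R)\tag{2}$$

and $K_0$ is the modified Bessel function. We put $J_q(\mathbf 0)=0$.

We take a periodic array $\mathbb T$ of $M\times M$ tubes, with $M$ even. Each tube is a ring of length $L$ holding an odd number $N=nL$ of particles. With $\rho_{\mathbf R}(q)=\sum_je^{-iqx_{\mathbf Rj}}$ and $q\in2\pi\mathbb Z/L$, the Hamiltonian is

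$$H=\sum_{\mathbf R\in\mathbb T}h_{\mathbf R}-\frac1{2L}\sum_{q\ne0}\sum_{\mathbf R\in\mathbb T}\sum_{\mathbf R'\in\mathbb Z^2}J_q(\mathbf R')\,\rho_{\mathbf R+\mathbf R'}(q)\rho_{\mathbf R}(-q),\tag{3}$$

$$h=\sum_j\frac{p_j^2}2+\sum_{i<j}\sum_{l\in\mathbb Z}\frac D{|x_i-x_j+lL|^3}.$$

All periodic images are included. A term with $q=0$ would only add a constant.

Wave functions of finite energy vanish when two particles in a tube meet, so bosons and fermions have the same energies and density correlations [17]. The ground state $\Psi$ is real and nondegenerate, and its density correlations have all the symmetries of $H$. We denote its total and kinetic energies per tube and unit length by $e$ and $\tau$.

Below, $C$ and $c$ are positive constants independent of $n,D,N,M$. They may depend on the parameters $\eta$ and $n_0$ introduced next. Terms $o(1)$ vanish when $N,M\to\infty$, in any manner, at fixed $n$ and $D$.

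### 2.2 Order parameter and phase diagram

We define the density correlations

$$\sigma(q,\mathbf R)=L^{-2}\langle\rho_{\mathbf R}(q)\rho_{\mathbf 0}(-q)\rangle,\qquad \sigma(q)=\sigma(q,\mathbf 0),$$

$$\sigma_0(q)=M^{-2}\sum_{\mathbf R\in\mathbb T}\sigma(q,\mathbf R)\ge0,\qquad \nu(B)=\sum_{q\in B}\sigma_0(q).\tag{4}$$

Thus $\nu(B)$ is the squared amplitude of the density modulation shared by *all* tubes, with wave numbers in $B$. For bounded $B$ not containing zero, it vanishes in the thermodynamic limit whenever correlations decay across the array. This includes the sliding Luttinger liquid.

Let $Q=2\pi n$, fix $0<\eta<1/4$, and take

$$B=[(1-\eta)Q,\,(1+\eta)Q].$$

A perfect crystal of aligned chains has $\nu(B)=n^2$. The following statements hold for every limit point as $N,M\to\infty$.

**(I) Weak dipoles.** Let $\Gamma=n/D$, which is $nb^2/a_d$ in physical units. There is a constant $\Gamma_0(\eta)$ such that, for $\Gamma_0\le\Gamma\le\frac1{100}\ln(1/D)$,

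$$e^{-2\pi\Gamma}\le\frac{\nu(B)}{n^2}\le e^{-2\pi(1-4\eta)\Gamma}.\tag{5}$$

This window of densities is nonempty for every sufficiently small $D$.

**(II) Strong dipoles.** For every $n_0>0$ there is a constant $D_0(\eta,n_0)$ such that, for $D\ge D_0$ and $n_0\le n\le(1-\eta)\ln D/2\pi$,

$$\nu(B)\ge(1-\eta)n^2.\tag{6}$$

**(III) Any coupling.** With the function $I$ of Eq. (12) below,

$$\nu(\{0<|q|<2Q\})\ge n^2\Big[1-\frac2{\sqrt{nD}}\int_0^1(1-t)\,I(4\pi nt)\,dt\Big].\tag{7}$$

The right-hand side is positive if $nDK_0(4\pi n)>0.78$. At low density, the threshold for its positivity is asymptotically $D=8\pi n/9$.

Statement (III) gives an explicit condition for a nonuniform state, but it does not distinguish a crystal from phase separation along the tubes. Statements (I) and (II) do make this distinction.

### 2.3 Properties of the interaction

The sum $w(x)=\sum_{\mathbf R\ne0}V(x,\mathbf R)$ converges uniformly, since $|V|\le D/R^3$. The two-dimensional Fourier transform of $1/r$ is $2\pi e^{-G|x|}/G$, so Poisson summation gives

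$$W(x)\equiv\frac D{|x|^3}+w(x)=\pi D\sum_{\mathbf G\in2\pi\mathbb Z^2}G\,e^{-G|x|}.\tag{8}$$

This is the interaction per particle between two flat sheets of dipoles. It is positive, convex for $x>0$, and exponentially decaying.

Hence $w$ is bounded and decays as $|x|^{-3}$, so its Fourier transform is bounded and Lipschitz. For $q\neq0$ this transform equals $-g(q)$, where $g(q)=\sum_{\mathbf R}J_q(\mathbf R)$. For small $q$, $g/D$ is a Riemann sum for $\int K_0(R)\,d^2R=2\pi$. Therefore

$$0\le g(q)\le CD,\qquad |g(q)-2\pi D|\le CD|q|.\tag{9}$$

Label the particles of a tube in increasing order, with $x_{j+N}=x_j+L$. Completing the square in Eq. (3) gives

$$H=\sum_{\mathbf R}\sum_{j=1}^N\Big[\frac{p_{\mathbf Rj}^2}2+\sum_{l\ge1}W(x_{\mathbf R,j+l}-x_{\mathbf Rj})\Big]+H_{\rm lock}+{\rm const},$$

$$H_{\rm lock}=\frac1{4L}\sum_{q\ne0}\sum_{\mathbf R,\mathbf R'}J_q(\mathbf R')\,|\rho_{\mathbf R}(q)-\rho_{\mathbf R+\mathbf R'}(q)|^2\ge0.\tag{10}$$

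The constant is bounded per particle. In any product of identical single-tube states, the second term of Eq. (3) has a nonpositive average. A trial state of well-separated localized particles therefore shows that $\tau$ stays bounded as $N,M\to\infty$.

The strength of the locking at transverse wave vector $\mathbf k\in[-\pi,\pi]^2$ is measured by

$$\epsilon_q(\mathbf k)=\sum_{\mathbf R\ne0}K_0(|q|R)(1-\cos\mathbf k\cdot\mathbf R).$$

It satisfies

$$\epsilon_q(\mathbf k)\ge\frac4{\pi^2}K_0(|q|)k^2,\qquad \epsilon_q(\mathbf k)\ge c\,\frac{k^2}{q^2}\quad(|q|\le1).\tag{11}$$

The first bound keeps only nearest neighbors. For the second, pair each $\mathbf R$ in the disk $R\le2/|q|$ with $\mathbf R+\mathbf e_i$ and use $(1-\cos a)+(1-\cos(a+k_i))\ge\frac12(1-\cos k_i)$. The first bound gives

$$I(q)\equiv\int\frac{d^2k}{(2\pi)^2}\,\epsilon_q(\mathbf k)^{-1/2}\le\frac{\ln(1+\sqrt2)}{\sqrt{K_0(|q|)}}.\tag{12}$$

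Finally, let $\tilde J_q(\mathbf k)=\sum_{\mathbf R}J_q(\mathbf R)e^{i\mathbf k\cdot\mathbf R}=g(q)-Dq^2\epsilon_q(\mathbf k)$. Equation (9) and Parseval's identity give

$$\|\tilde J_q\|_\infty\le CD,\qquad\|\tilde J_q\|_2\le CD|q|.\tag{13}$$

### 2.4 Number fluctuations and symmetry breaking

If an interval of length $1/p$ contains $l$ fermions, their kinetic energy is at least the Neumann value

$$\frac{\pi^2p^2}2\sum_{j=0}^{l-1}j^2\ge\frac{\pi^2p^2}{12}(l^3-l).$$

The mean kinetic energy in the interval is $\tau/p$, so $\langle l^3\rangle\le n/p+2\tau/p^3$. For any function with $|F(x)|\le F_0(1+p|x|)^{-2}$, Minkowski's inequality then yields

$$\Big\langle\Big|\sum_{j\in\mathbb Z}F(x-x_j)\Big|^3\Big\rangle\le CF_0^3\Big(\frac np+\frac\tau{p^3}\Big).\tag{14}$$

In particular, $\sum_{|q|\le p}\sigma(q)$ grows at most polynomially in $p$, uniformly in $N$ and $M$.

A positive $\nu(B)$ implies spontaneous symmetry breaking, by the argument of Ref. [18]. Choose a real Schwartz function $f$ whose Fourier transform equals one on $\pm B$ and vanishes at zero. Put

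$$A=M^{-2}\sum_{\mathbf R\in\mathbb T}\sum_{j\in\mathbb Z}f(x_{\mathbf Rj}).$$

Then $\langle A\rangle=0$ and $\langle A^2\rangle\ge2\nu(B)$, while $\langle|A|^3\rangle$ is bounded by Eq. (14). Consequently $\langle A\tanh A\rangle$ stays away from zero.

The state $(1+\frac12\tanh A)\Psi$ has total excitation energy $O(M^{-2})$, and its average of $A$ is at least $\frac13\langle A\tanh A\rangle$. By the variational principle, the ground state of $H-\lambda M^2A$ retains a nonzero density modulation when first $N,M\to\infty$ and then $\lambda\to0^+$.

## 3. Coupling between tubes

### 3.1 A bound on the structure factor

Define $S(q,\mathbf k)=(L/n)\sum_{\mathbf R\in\mathbb T}e^{-i\mathbf k\cdot\mathbf R}\sigma(q,\mathbf R)\ge0$. We show that, for all $n,D$ and all nonzero $q,\mathbf k$,

$$S(q,\mathbf k)\le\frac1{2\sqrt{nD\,\epsilon_q(\mathbf k)}}.\tag{15}$$

The derivation follows the scheme of Refs. [13,14].

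*Positivity under reflection.* With $\omega=\sqrt{p^2+q^2}$,

$$K_0\big(|q|\sqrt{y^2+z^2}\big)=\int dp\,\frac{e^{-\omega|y|+ipz}}{2\omega}.$$

Cut the array into two halves by a mirror plane between rows, placed at $y=0$. Consider the coupling of $(y,z)$ to the mirror image of $(y',z')$, with $0<y,y'<M/2$. After summing over periodic images, it is a combination with positive coefficients of the kernels

$$\big[e^{-\omega(y+y')}+e^{-\omega(M-y-y')}\big]e^{ip(z-z')},\qquad p\in2\pi\mathbb Z/M.$$

It is therefore a real positive semidefinite matrix. The same holds for mirror planes normal to $z$.

*Energy inequality.* Fix $q>0$ and let $X_{\mathbf R}=\sum_j\cos qx_{\mathbf Rj}$. These variables enter $H_{\rm lock}$ as $L^{-1}(X,\mathcal EX)$, where the matrix $\mathcal E$ has eigenvalues $\mathcal E_{\mathbf k}=Dq^2\epsilon_q(\mathbf k)$. Replace $X_{\mathbf R}$ by $X_{\mathbf R}+f_{\mathbf R}$ in this term, with real $f_{\mathbf R}$. Call the resulting Hamiltonian $H[f]$ and its ground-state energy $E[f]$. We claim that

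$$E[f]\ge E[0].\tag{16}$$

Identify the two halves by the reflection and diagonalize the positive matrices found above. This gives

$$H[f]=H_1\otimes1+1\otimes H_2-\sum_aA_a\otimes B_a,$$

with real multiplication operators $A_a,B_a$. Let $f^{(1)}$ and $f^{(2)}$ be the mirror-symmetric extensions of $f$ from the two halves. Then $H[f^{(1)}]$ has the same form with $H_1,A_a$ on both sides, and $H[f^{(2)}]$ has it with $H_2,B_a$.

Write a real ground state of $H[f]$ in Schmidt form $\sum_is_iu_i\otimes v_i$, with $s_i\ge0$. Then

$$\langle A_a\otimes B_a\rangle=\sum_{ij}s_is_j(A_a)_{ij}(B_a)_{ij}\le\frac12\sum_{ij}s_is_j\big[(A_a)_{ij}^2+(B_a)_{ij}^2\big].$$

Using $\sum s_iu_i\otimes u_i$ and $\sum s_iv_i\otimes v_i$ as trial states, we obtain $2E[f]\ge E[f^{(1)}]+E[f^{(2)}]$.

Now minimize $E$ over the finitely many fields with values in the range of $f$. Choose a minimizer with the fewest unequal nearest-neighbor pairs. If it has such a pair, reflect in a plane separating that pair. Both reflected fields are minimizers, and one has fewer unequal pairs, which is a contradiction. The minimizer is thus constant, and Eq. (16) follows.

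*Fluctuations.* Let $u$ be a real normalized eigenvector of $\mathcal E$ with wave vectors $\pm\mathbf k$, and put $A=(u,X)$. The choice $f=sLu/2\mathcal E_{\mathbf k}$ in Eq. (16) gives

$$H-E[0]+sA+\frac{Ls^2}{4\mathcal E_{\mathbf k}}\ge0 .$$

Take the average in $(1-stA)\Psi$. By translational invariance, $\langle A\rangle=0$ and

$$\langle A(H-E[0])A\rangle=\tfrac12\langle|\nabla A|^2\rangle=Nq^2/4.$$

The coefficient of $s^2$ must be nonnegative for every $t$. This requires $\langle A^2\rangle^2\le LNq^2/16\mathcal E_{\mathbf k}$. Adding the identical contribution of $\sin qx$ proves Eq. (15).

### 3.2 Criterion for a nonuniform state

We have $\sigma(q)-\sigma_0(q)=\frac n{LM^2}\sum_{\mathbf k\ne0}S(q,\mathbf k)$. For a piecewise continuous weight $F\ge0$ of compact support, Eq. (15) therefore gives

$$\sum_qF(q)[\sigma(q)-\sigma_0(q)]\le\frac12\sqrt{\frac nD}\int\frac{dq}{2\pi}F(q)I(q)+o(1).\tag{17}$$

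Equation (11) controls the regions of small $q$ and $k$, so the sums converge to integrals for any ratio $N/M$.

Point particles cannot have small density fluctuations at all wave numbers. To use this, take the Fejér weight $F=(1-|q|/2Q)_+$, as in classical estimates of exponential sums [19]. Its inverse Fourier transform is nonnegative and equals $2n$ at the origin. Keeping only the terms $i=j$ in $\sum_qF|\rho(q)|^2$ gives

$$\sum_qF(q)\sigma(q)\ge2n^2.$$

The term $q=0$ contributes $n^2$. Subtracting it and using Eq. (17) proves Eq. (7).

The sufficient condition in (III) follows from Eq. (12), because $K_0$ is decreasing and $\ln^2(1+\sqrt2)<0.78$. For $q\to0$, Eqs. (9) and (13) show that $q^2\epsilon_q\to2\pi$ in mean square. Dominated convergence with Eq. (11) gives $I(q)\sim|q|/\sqrt{2\pi}$, and hence the threshold $D\sim8\pi n/9$.

## 4. Weakly interacting dipolar gas

For weak dipoles each tube is close to an ideal Fermi gas with $k_F=\pi n=Q/2$. The other tubes act as a deformable medium, and one expects a Peierls-Fröhlich density wave [20]. We now show that it survives in the exact ground state.

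We use the fermionic description and assume the conditions of (I). For large $\Gamma_0$ they imply

$$D\le n\ll1,\qquad n^{2/27}\le e^{-7\Gamma}.\tag{18}$$

Let $\tau_0=\pi^2n^3/6+o(1)$ be the kinetic energy density of the Fermi sea, and put $\delta\tau=\tau-\tau_0\ge0$.

### 4.1 Variational energy

Divide each tube into segments of length $\ell=\mathcal N/n$, each holding $\mathcal N=\lceil n^{-1/4}\rceil$ particles. One incomplete segment changes the energy density by $o(1)$.

Let $\phi_j=\sqrt{2/\ell}\,\sin(\pi jx/\ell)$. In each segment take the Slater determinant of $\phi_{\mathcal N}$ and the orbitals

$$\cos\vartheta_s\,\phi_{\mathcal N-s}+\sin\vartheta_s\,\phi_{\mathcal N+s},\qquad1\le s<\mathcal N .$$

We choose $\vartheta_s=0$ for $s<s_0$ and $\sin\vartheta_s=s_0/s$ otherwise, where $s_0=\lfloor\mathcal Ne^{-\pi\Gamma-4}\rfloor$. Equation (18) ensures $s_0\ge1$. Define

$$\mathcal L=\sum_{s=s_0}^{\mathcal N-1}\frac1s\ge\pi\Gamma+4.$$

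The kinetic energy density of this state is

$$\frac{\pi^2n^3}6+2\pi^2n\Big(\frac{s_0}\ell\Big)^2\mathcal L+O(n^{13/4}).$$

Each mixed orbital contributes $-\sin\vartheta_s\cos\vartheta_s$ to $\langle\sum_j\cos Qx_j\rangle$, and $\phi_{\mathcal N}$ contributes $-1/2$. All segments add in phase. Since $\cos\vartheta_s\ge1-s_0^2/s^2$,

$$|\langle\rho(Q)\rangle|/L\ge(s_0/\ell)(\mathcal L-3/2)-o(1).$$

To make the repulsion $D/|x|^3$ finite, map the ordered coordinates in each segment by

$$x_j\to(1-\alpha)x_j+j\alpha/n,\qquad\alpha=n^{1/2}.$$

The transported wave function is extended by zero. All separations are now at least $\alpha/n$, so the repulsive energy density is at most $CDn^4/\alpha^3\le Cn^{7/2}$. The kinetic energy is multiplied by $(1-\alpha)^{-2}$. No particle moves by more than $\alpha\ell$, so $\langle\rho(Q)\rangle/L$ changes by $O(n^{5/4})$.

Put this state in every tube. Every $q$ contributes nonpositively to the second term of Eq. (3), and $q=\pm Q$ together contribute at most $-g(Q)|\langle\rho(Q)\rangle|^2/L^2$ to $e$. With Eq. (9),

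$$e-\tau_0\le\Big(\frac{s_0}\ell\Big)^2\big[2\pi^2n\mathcal L-2\pi D(\mathcal L-3/2)^2\big]+Cn^{13/4}+o(1).$$

The bracket is at most $2\pi D\mathcal L(\pi\Gamma+3-\mathcal L)\le-2\pi^2n$. By Eq. (18) the error is negligible, and

$$e\le\tau_0-c\,n^3e^{-2\pi\Gamma}+o(1).\tag{19}$$

### 4.2 Kinetic cost of a modulation

The mean density in $\Psi$ is uniform, so we expose the modulation by conditioning. Fix the positions $Y$ of all particles outside the tube $\mathbf 0$. The normalized function $\Psi(\cdot,Y)$ has a one-body density matrix $0\le\gamma_Y\le1$, a density $\rho_Y$, and a kinetic energy $L\tau_Y$. The average of $\tau_Y$ is $\tau$.

Let $\bar\rho=M^{-2}\sum_{\mathbf R}\rho_{\mathbf R}$. Then $\bar\rho-\rho_{\mathbf 0}/M^2$ depends only on $Y$, so

$$L^2\sigma_0(q)=\langle\rho_{\mathbf 0}\bar\rho^*\rangle=\langle\rho_Y\bar\rho^*\rangle+M^{-2}\langle(\rho_{\mathbf 0}-\rho_Y)\rho_{\mathbf 0}^*\rangle .$$

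Since $\langle|\bar\rho|^2\rangle=L^2\sigma_0$, the Cauchy-Schwarz inequality gives

$$\sigma_0(q)\le L^{-2}\langle|\rho_Y(q)|^2\rangle+2\sigma(q)/M^2.\tag{20}$$

Following Ref. [15], we split $\gamma_Y$ into blocks with respect to the projector $P$ on the Fermi sea. Put $\xi_p=(p^2-k_F^2)/2$, $\gamma_+=(1-P)\gamma_Y(1-P)$ and $\gamma_-=P(1-\gamma_Y)P$. From $\gamma_Y^2\le\gamma_Y$,

$$L(\tau_Y-\tau_0)={\rm Tr}\,|\xi|(\gamma_++\gamma_-)\ge{\rm Tr}\,|\xi|(\gamma_Y-P)^2.\tag{21}$$

*Diagonal blocks.* For odd $N$, $k_F$ lies midway between two levels, and the number of levels with $|\xi_p|<E$ is at most $LE/n$. Write $|\xi|=\int_0^\infty dE\,\mathbf 1(|\xi|\ge E)$ and apply the triangle inequality to the densities $\rho_\pm$ of $\gamma_\pm$, as in Ref. [16]. This gives

$${\rm Tr}\,|\xi|\gamma_\pm\ge\int dx\int_0^\infty dE\,\big(\sqrt{\rho_\pm}-\sqrt{E/n}\big)_+^2=\frac n6\int\rho_\pm^2\,dx.$$

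Hence

$$L^{-2}\sum_q\langle|\rho_+(q)-\rho_-(q)|^2\rangle\le6\,\delta\tau/n.\tag{22}$$

*Off-diagonal blocks.* For $q>0$ these contribute $\sum_p'(\gamma_Y)_{p+q,p}$ to $\rho_Y(q)$. The prime means that exactly one of $p,p+q$ lies in the Fermi sea. For such pairs $|\xi_p|+|\xi_{p+q}|=q|p+q/2|$.

By Cauchy-Schwarz and Eq. (21), the mean square of this contribution, divided by $L^2$ and summed over a set of positive $q$, is at most $\delta\tau\,\sup\Pi(q)$ over that set. Here

$$\Pi(q)=\frac1L{\sum_p}'\frac1{q|p+q/2|}.$$

The sum has at most $qL/\pi$ terms, each with $|p+q/2|\ge|q-Q|/2$. Thus $\Pi\le1/(\pi^2\eta n)$ outside $B$. With Eqs. (20) and (22),

$$\sum_{0<|q|\le1,\ q\notin\pm B}\sigma_0(q)\le C\,\delta\tau/n+o(1).\tag{23}$$

Inside $B$ we introduce a cutoff $0<p_0<n$. The terms with $|p+q/2|\ge p_0$ contribute at most $\ln(Cn/p_0)/\pi q+o(1)$ to $\Pi$.

In the remaining terms, both momenta lie within $2p_0$ of a Fermi point. There are at most $Cp_0L$ such momenta, and each row of $\gamma_Y$ has norm at most one. By Cauchy-Schwarz, the squared contribution of these terms, summed over $q$, is at most $(Cp_0L)^2$. The triangle inequality now gives

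$$\sqrt{\nu(B)}\le\left[\sqrt{\frac{\ln(Cn/p_0)}{2\pi^2(1-\eta)}}+\sqrt6\right]\sqrt{\frac{\delta\tau}n}+Cp_0+o(1).\tag{24}$$

### 4.3 Correlation energy

The intertube energy density is $-\frac12\sum_{q\ne0}\sum_{\mathbf R}J_q(\mathbf R)\sigma(q,\mathbf R)$. We split it with a smooth even cutoff $\chi(q/\Lambda)$, where $\Lambda=n^{7/9}$. Here $0\le\chi\le1$, with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$.

*Long wavelengths.* We use the identity

$$\sum_{\mathbf R}J_q(\mathbf R)\sigma(q,\mathbf R)=g(q)\sigma_0(q)+\frac n{LM^2}\sum_{\mathbf k\ne0}\tilde J_q(\mathbf k)S(q,\mathbf k).$$

For $|q|\le1$, Eq. (13) gives $\|\tilde J_q\|_3\le CD|q|^{2/3}$, and Eq. (11) gives $\|\epsilon_q^{-1/2}\|_{3/2}\le C|q|$. By Eq. (15) and Hölder's inequality, the total contribution of $\mathbf k\ne0$ has modulus at most

$$C\sqrt{nD}\,\Lambda^{8/3}+o(1)\le Cn^{3+2/27}+o(1).\tag{25}$$

*Short wavelengths.* Write $1-\chi(q/\Lambda)=\sum_p\zeta(q/p)$, with $p=\Lambda,2\Lambda,4\Lambda,\dots$ and $\zeta(q)=\chi(q/2)-\chi(q)$. Let $U_{p\mathbf R}(x)$ have the Fourier transform $\zeta(q/p)J_q(\mathbf R)/iq$. Since $z^j|K_0^{(j)}(z)|\le CK_0(z/2)$ for $j\le2$, two integrations by parts give

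$$|U_{p\mathbf R}(x)|\le CJ_{p/2}(\mathbf R)(1+p|x|)^{-2}.$$

Periodic images of the tube $\mathbf 0$ contribute $o(1)$, by the exponential decay of $K_0$ and Eq. (14). For any other tube, the term $(p,\mathbf R)$ has modulus

$$\frac1{2L}\Big|\Big\langle\int_0^Ldx\,\rho_Y'(x)\sum_{j\in\mathbb Z}U_{p\mathbf R}(x-x_{\mathbf Rj})\Big\rangle\Big|.\tag{26}$$

We use two standard inequalities for fermions with kinetic energy $T$ and density $\rho$. The first is $\int|(\sqrt\rho)'|^2\le2T$ [21]. The second is the Lieb-Thirring inequality, which on a ring reads $\int\rho^3\le C(T+N/L^2)$ [22]. The term $N/L^2$ is absorbed because $T\ge L\tau_0$. Together they give

$$\int|\rho_Y'|^{3/2}\le C\Big(\int|(\sqrt{\rho_Y})'|^2\Big)^{3/4}\Big(\int\rho_Y^3\Big)^{1/4}\le CL\tau_Y .$$

Apply Hölder's inequality to Eq. (26), use Eq. (14), and sum over $\mathbf R$ with Eq. (9). The whole short-wavelength part is then bounded by

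$$CD\tau^{2/3}\sum_p\Big(\frac np+\frac\tau{p^3}\Big)^{1/3}\le C\tau\Big[\Big(\frac n\Lambda\Big)^{1/3}+\frac n\Lambda\Big]\le Cn^{2/27}\tau,\tag{27}$$

where we used $D\le n\le C\tau^{1/3}$.

### 4.4 The order parameter

Drop the positive intratube repulsion and combine Eqs. (9), (18), (23), (25) and (27). The result is

$$e\ge\tau_0+(1-C/\Gamma)\,\delta\tau-2\pi D(1+Cn)\,\nu(B)-Cn^3e^{-7\Gamma}-o(1).\tag{28}$$

Since $7>2\pi$, the error is much smaller than the gain in Eq. (19). That gain can therefore come only from $\nu(B)$, and we obtain

$$\nu(B)\ge c\,\Gamma n^2e^{-2\pi\Gamma}-o(1).$$

For large $\Gamma_0$ this is the lower bound in Eq. (5).

For the upper bound, Eqs. (19) and (28) also give

$$\delta\tau\le\frac{2\pi D}{1-\eta}\,\nu(B)+Cn^3e^{-7\Gamma}+o(1).$$

Insert this in Eq. (24), with $p_0=ne^{-(1-3\eta)\pi\Gamma}$. The squared coefficient of $\sqrt{\nu(B)}$ on the right-hand side is

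$$\frac{1-3\eta}{(1-\eta)^2}+O(\Gamma^{-1/2})\le1-\frac\eta2.$$

That term can be moved to the left, which yields

$$\nu(B)\le Cn^2\big(e^{-2\pi(1-3\eta)\Gamma}+\Gamma e^{-7\Gamma}\big)+o(1).$$

Increasing $\Gamma_0$ if necessary completes the proof of (I).

## 5. Strongly interacting dipolar gas

The relevant parameter is now $r_d=nD$, the ratio of interaction to kinetic energy within a tube. We assume $n\ge n_0$ and $r_d\ge1$, and write $a=1/n$.

### 5.1 Local order

For each $l$, the distances $x_{j+l}-x_j$ have the mean $la$. Since $W$ is convex, the potential energy in Eq. (10) is minimal for aligned equidistant chains, as in the classical argument of Ref. [23]. Call this minimum $u_0$ per particle.

Equation (8) shows that $W''>0$ and that $x^5W''\to12D$ as $x\to0^+$. Hence $W''\ge cDn^5$ on $(0,2a]$. Keeping the excess energy of the gaps $\Delta_j=x_{j+1}-x_j$ gives

$$\frac en\ge u_0+cDn^3\delta,\qquad\delta=\frac1N\sum_{j=1}^N\big\langle\min\{1,(n\Delta_j-1)^2\}\big\rangle .$$

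For an upper bound, place each particle in a symmetric wave packet of support width $\ell\le a/2$ around its lattice site. Terms linear in the displacements average to zero. The quadratic terms are controlled by $|\partial_x^2V|\le CD/r^5$, which is summable over the three-dimensional lattice. Thus

$$e/n\le u_0+C\ell^{-2}+CDn^5\ell^2.$$

The choice $\ell=\frac12a\,r_d^{-1/4}$ gives

$$\delta\le Cr_d^{-1/2}.\tag{29}$$

### 5.2 Long-range order

Let $\varphi$ have a smooth Fourier transform supported in $[-2\pi\eta,2\pi\eta]$, with $0\le\hat\varphi\le1$ and $\hat\varphi(0)=1$. The local amplitude of the density wave in one tube is

$$Z(y)=\sum_{j\in\mathbb Z}\varphi\big(n(x_j-y)\big)e^{-iQx_j}.$$

Poisson summation gives $|Z|=1$ for an equidistant chain. Parseval's identity gives

$$\sum_{q\in B}\sigma(q)\ge\frac{n^2}L\int_0^L\langle|Z(y)|^2\rangle\,dy.$$

Fix a large integer $l$ and a small $\varepsilon$. Call a gap regular if it and its $l$ neighbors on each side differ from $a$ by at most $\varepsilon a$. By Eq. (29), regular gaps cover on average at least a fraction $(1-\varepsilon)(1-Cl\varepsilon^{-2}r_d^{-1/2})$ of the ring.

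For $y$ in a regular gap, the terms with $n|x_j-y|\le l/2$ sum to a number of modulus at least $1-Cl^2\varepsilon-C/l$. The modulus of the remaining terms, averaged over $y$, is at most $\int_{|u|>l/2}|\varphi(u)|\,du$. Choosing first $l$, then $\varepsilon$, and then $r_d$ large, we obtain

$$\sum_{q\in B}\sigma(q)\ge(1-\eta/2)\,n^2.$$

Equations (12) and (17) transfer this local order to the whole array:

$$\nu(B)\ge n^2\left[1-\frac\eta2-\frac\eta{\sqrt{nDK_0\big((1+\eta)Q\big)}}\right]-o(1).\tag{30}$$

In the range of (II) we have $nDK_0((1+\eta)Q)\ge cD^{\eta^2}/\sqrt{\ln D}$, which diverges with $D$. This proves Eq. (6).

## 6. Conclusions and outlook

Rotating dipoles in a square array of tubes spontaneously break the continuous translational symmetry along the tubes. At weak coupling the exact ground state carries a density wave near $2k_F$, with an amplitude governed by $\exp(-\pi nb^2/a_d)$. At strong coupling the order parameter reaches its classical value. In both regimes a sliding Luttinger liquid is excluded, without recourse to bosonization or a mean-field approximation.

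Statements (I) and (II) are asymptotic, and their constants have not been optimized. Equations (7) and (15) are explicit at all couplings, and the structure factor in Eq. (15) can be measured by Bragg scattering. The model neglects tunneling, the finite width of the tubes, and the short-range forces induced by microwave dressing.

*Open questions:* We have proved long-range order across the array, with spectral weight in a narrow window around $2\pi n$. We have not proved that this weight forms a single Bragg peak, that is, that the common density profile is exactly periodic. The order at intermediate coupling and at densities above our windows also remains open. Planar arrays and positive temperatures require control of the stiffness along the tubes, because the transverse fluctuation integral then diverges.

## References

1. M. A. Baranov, M. Dalmonte, G. Pupillo, P. Zoller, Chem. Rev. **112**, 5012 (2012).
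2. S. Giovanazzi, A. Görlitz, T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002).
3. Y. Tang, W. Kao, K.-Y. Li, B. L. Lev, Phys. Rev. Lett. **120**, 230401 (2018).
4. N. Bigagli et al., Nature **631**, 289 (2024); S. Zhang et al., Nature **651**, 601 (2026).
5. H. P. Büchler et al., Phys. Rev. Lett. **98**, 060404 (2007); G. E. Astrakharchik et al., ibid. **98**, 060405 (2007).
6. C. Kollath, J. S. Meyer, T. Giamarchi, Phys. Rev. Lett. **100**, 130403 (2008); Y.-P. Huang, D.-W. Wang, Phys. Rev. A **80**, 053610 (2009).
7. J. M. Fellows, S. T. Carr, arXiv:1105.3873; M. Knap, E. Berg, M. Ganahl, E. Demler, arXiv:1112.5662; A. Safavi-Naini, B. Capogrosso-Sansone, A. Kuklov, arXiv:1405.4328.
8. K. Mukherjee, M. Nilsson Tengstrand, T. Arnone Cardinale, S. M. Reimann, arXiv:2304.06456.
9. M. Ciardi, K. R. Pedersen, T. Langen, T. Pohl, arXiv:2504.02682.
10. OpenAI, *Universal optimality of the triangular lattice*, preprint (2026).
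11. S. Jansen, P. Jung, Commun. Math. Phys. **331**, 1133 (2014).
12. N. Macris, C.-A. Piguet, arXiv:cond-mat/9906008; T. Miyao, arXiv:1601.00765.
13. J. Fröhlich, B. Simon, T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, ibid. **62**, 1 (1978); for classical dipoles, J. Fröhlich, T. Spencer, J. Stat. Phys. **24**, 617 (1981).
14. F. J. Dyson, E. H. Lieb, B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb, B. S. Shastry, ibid. **53**, 1019 (1988).
15. R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, Duke Math. J. **162**, 435 (2013).
16. M. Rumin, Duke Math. J. **160**, 567 (2011).
17. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
18. T. A. Kaplan, P. Horsch, W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989).
19. H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis* (AMS, 1994).
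20. H. Fröhlich, Proc. R. Soc. A **223**, 296 (1954); R. E. Peierls, *Quantum Theory of Solids* (Oxford, 1955).
21. M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
22. E. H. Lieb, W. E. Thirring, in *Studies in Mathematical Physics* (Princeton, 1976), p. 269. The ring version follows from the inequality on the line by a smooth partition into two arcs.
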